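\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bp}{\bm{\pi}}
\newcommand{\bM}{\mathbf{m}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that sieved sets have long gaps}
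\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove from the integers a bounded number of residue classes modulo each prime $p\le x$, one class per prime on average. Ford, Konyagin, Maynard, Pomerance and Tao proved that what is left has a gap of length at least $x(\log x)^{C(\rho)-o(1)}$, where $\rho$ is the density of the primes at which something is removed and $0<C(\rho)\le \frac12e^{-6/\rho}$. We give a short, self-contained proof, which also yields the larger exponent $1/(3e^{2/\rho}-1)$. The hypergraph covering theorem is replaced by a single pass through the primes, and the moment computations by two variance bounds.
\end{abstract}

\maketitle

\section{Introduction}

A sieve that removes about one residue class modulo each prime $p\le x$ is easily seen to leave gaps of length $\gg x$. Much longer gaps are known for the sieve of Eratosthenes, but those constructions depend on the way integers factor, and they do not transfer to a general sieve. Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT} found a method that gains a power of $\log x$ in general. It combines a long series of moment estimates with the hypergraph covering theorem of \cite{FGKMT}.

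The purpose of this paper is to give a simpler proof of their theorem. We work under exactly their hypotheses. The letters $p$ and $q$ are reserved for primes.

\begin{definition}[Sieving system]
A \emph{sieving system} $\mathcal I$ assigns a set $I_p\subset\Z/p\Z$ to every prime $p$. It is called
\begin{itemize}
\item \emph{non-degenerate} if $|I_p|<p$ for every $p$;
\item \emph{$B$-bounded} if $|I_p|\le B$ for every $p$;
\item \emph{one-dimensional} if there is a constant $C_1>0$ such that
\begin{equation}\label{mertens}
\sigma(t):=\prod_{p\le t}\Big(1-\frac{|I_p|}{p}\Big)\sim\frac{C_1}{\log t}\qquad(t\to\infty);
\end{equation}
\item \emph{$\rho$-supported} if
\begin{equation}\label{rho}
N(t):=\#\{p\le t: I_p\ne\emptyset\}\sim\frac{\rho t}{\log t}\qquad(t\to\infty).
\end{equation}
\end{itemize}
Its \emph{sifted set} is $S_x:=\{n\in\Z: n\bmod p\notin I_p\text{ for all }p\le x\}$.
\end{definition}

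\begin{theorem}[Main theorem]\label{main}
Suppose that $\mathcal I$ has these four properties, with $\rho>0$, and that
\[
0<\delta<D(\rho):=\frac1{3e^{2/\rho}-1}.
\]
If $x$ is large in terms of $\mathcal I$ and $\delta$, then there is a string of at least $x(\log x)^\delta$ consecutive integers containing no element of $S_x$.
\end{theorem}

This contains Theorem 1 of \cite{FKMPT}, in its corrected form, which reads as follows.

\begin{cor}\label{old}
Under the same hypotheses on $\mathcal I$, the set $S_x$ has a gap of length at least $x(\log x)^{C(\rho)-o(1)}$, where
\[
C(\rho):=\sup\Big\{\delta\in(0,1/2):\frac{6\cdot10^{2\delta}}{\log(1/(2\delta))}<\rho\Big\}>e^{-1-6/\rho}.
\]
\end{cor}

\begin{proof}
The prime number theorem gives $\rho\le1$. Hence $\delta_0:=e^{-1-6/\rho}\le e^{-7}\rho<\rho/1000$, and
\[
6\cdot10^{2\delta_0}\le6+30\delta_0<6+(1-\log2)\rho=\rho\log(1/(2\delta_0)).
\]
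By continuity, $C(\rho)>\delta_0$. Also $C(\rho)\le\frac12e^{-6/\rho}<\frac13e^{-2/\rho}<D(\rho)$, so Theorem \ref{main} applies with $\delta=C(\rho)$.
\end{proof}

\begin{example}
For $\rho=1$ we may take $\delta=1/22$, whereas $C(1)$ is about $1/834$. If $I_p$ is the set of roots of $n^2+1$ modulo $p$, then $\rho=1/2$ and $D(1/2)>1/163$. Thus, for large $x$, there are at least $x(\log x)^{1/163}$ consecutive integers $n$ for which $n^2+1$ has a prime factor $p\le x$. The corresponding exponent is $1/325565$ in \cite{FKMPT} and $1/835$ in \cite{FG}.
\end{example}

\subsection{Comparison of methods}

The plan of the proof is due to \cite{FKMPT}. From that paper we take the three stages of sieving, the parameters $y$ and $z$, and the central idea of favoring progressions that are untouched by a long range of smaller primes. We also follow it in averaging correlations by an expansion over squarefree moduli and the Brun--Titchmarsh inequality. None of its results is assumed. There are two simplifications.

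The first concerns the choice of nearly disjoint residue classes for the large primes. In \cite{FKMPT} this is derived from \cite[Theorem 3]{FGKMT}, a quantitative form of the nibble method of R\"odl \cite{Rodl} and Pippenger and Spencer \cite{PS}. That method works in rounds, compares survival probabilities with predicted values, and controls the growth of the errors by induction. We treat the primes one at a time and divide by the actual conditional survival probabilities. This produces martingales, so nothing has to be predicted, and one second moment calculation suffices. Rescaling in this way, with a cutoff, is the device used by Blikstad, Svensson, Vintan and Wajc \cite{BSVW} to round fractional matchings in graphs online. Here we apply it to sets of unbounded size. The resulting covering lemma is proved from first principles in the appendix.

The second concerns the weights. In \cite{FKMPT} a weight is attached to a partially sifted segment of a progression, and it is normalized by an approximate probability. Asymptotic formulas are then needed for the first and second moments of three quantities. We weight a whole residue class by the reciprocal of its exact probability of survival. The first moments become identities, and the variances need only upper bounds. There is no division of the primes into scales, and no exceptional sets have to be removed before the covering lemma is applied. Weights of this kind also occur in the tilted sieve for prime gaps; see Freiberg \cite{Freiberg}, who credits that sieve to GPT-5.6 Sol.

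Two later results are related to ours. Ford and Gabdullin \cite{FG} obtain the exponent $C(1)$, whatever the value of $\rho$, under extra hypotheses that hold for polynomial sieves. This is better than Theorem \ref{main} for such sieves when $\rho$ is small; their proof uses the covering lemma of \cite{FKMPT}. Radomskii \cite{Rad}, adapting a construction of OpenAI \cite{OAI}, finds $\gg_f\log X\log\log X$ consecutive $n\le X$ at which a polynomial $f$ is composite. For that problem this is stronger than what follows from Theorem \ref{main}. His argument uses auxiliary primes much larger than $x$, and so it does not produce gaps in $S_x$.

\subsection{Notation}

The system $\mathcal I$ and the exponent $\delta$ are fixed, and $x$ is large. Implied constants, and the rate of decay of $o(1)$ as $x\to\infty$, depend only on $\mathcal I$ and $\delta$. We write $[1,y]$ for $\{1,\dots,y\}$, and $1_E$ for the indicator of $E$. Random objects are printed in bold. A function on $\Z/q\Z$ is also regarded as a periodic function on $\Z$.

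The proof of Theorem \ref{main} uses two facts about primes. One is Mertens' bound $\sum_{p\le x}1/p\ll\log\log x$. The other is the Brun--Titchmarsh inequality \cite{MV}: if $(a,d)=1$ and $T>d$, then at most $2T/(\phi(d)\log(T/d))$ primes $p\le T$ satisfy $p\equiv a\pmod d$.

\section{Outline}

The hypothesis $\delta<D(\rho)$ implies that $\delta<1/2$, and that
\begin{equation}\label{eps}
\frac\rho2\log\frac{1+\delta}{3\delta}=1+4\eps
\end{equation}
for some fixed $\eps>0$. Put
\[
y:=\lceil x(\log x)^\delta\rceil,\qquad z:=\frac{y\log\log x}{(\log x)^{1/2}},\qquad \eta:=\frac1{(\log x)^\delta(\log\log x)^2},
\]
and let $\cQ$ be the set of primes $q\in(z,x/2]$ with $I_q\ne\emptyset$. For $z\le t\le x/2$ define $H_t:=y/t$ and $w_t:=H_t^2/\eta$. Then
\begin{equation}\label{sizes}
2\le H_t\le\frac{(\log x)^{1/2}}{\log\log x},\qquad (\log x)^{3\delta}\le w_t\le(\log x)^{1+\delta}.
\end{equation}
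The set $\cQ$ is covered by $O(\log\log x)$ intervals $(T,2T]$ with $z\le T\le x/2$, and its elements are coprime to every $d\le\sqrt x$. So the Brun--Titchmarsh inequality gives
\begin{equation}\label{BT}
\sum_{\substack{q\in\cQ\\ q\equiv a\ (\mathrm{mod}\ d)}}\frac1q\ll\frac{\log\log x}{\phi(d)\log x}\qquad(1\le d\le\sqrt x,\ a\in\Z).
\end{equation}

\subsection{The three stages}

We look for residues $b_p\in\Z/p\Z$, for $p\le x$, such that the sets $b_p+I_p$ together cover $[1,y]$. The Chinese remainder theorem then supplies an integer $b$ with $b\equiv b_p\pmod p$ for all $p\le x$, and none of $1-b,\dots,y-b$ lies in $S_x$.

\begin{enumerate}
\item (Random stage) For $p\le z$, take the residues $\bb_p$ independent and uniform. We say that $p$ \emph{hits} a set $A\subset\Z$ if $A$ meets $\bb_p+I_p$, that is, if $\bb_p$ lies in the subset $A-I_p$ of $\Z/p\Z$. Let $\bV$ be the set of elements of $[1,y]$ that no prime $p\le z$ hits. Then $\PR(v\in\bV)=\sigma(z)$ for each $v\in[1,y]$.
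\item (Greedy stage) For each $q\in\cQ$, select a class $a_q\bmod q$. Since $I_q\ne\emptyset$, we can choose $b_q$ so that $b_q+I_q$ contains this class.
\item (Clean up stage) In the same way, cover each remaining integer using its own prime $p\in(x/2,x]$ with $I_p\neq\emptyset$. Any residues not yet chosen are arbitrary.
\end{enumerate}

By \eqref{rho}, the last stage has $(\rho/2+o(1))x/\log x$ primes at its disposal. This gives our first reduction: to prove Theorem \ref{main}, it is enough to find a value $V$ of $\bV$ and classes $a_q$ such that
\begin{equation}\label{first}
\#\{v\in V: v\not\equiv a_q\ (\mathrm{mod}\ q)\text{ for all }q\in\cQ\}=o\Big(\frac x{\log x}\Big).
\end{equation}

\subsection{The weights}

For $q\in\cQ$ let
\[
A(q,a):=\{n\in[1,y]:n\equiv a\ (\mathrm{mod}\ q)\},\qquad\text{so that}\quad|A(q,a)|\le2H_q.
\]
For a set $A\subset\Z$, let $\cE_q(A)$ be the event that no prime in $(w_q,z]$ hits $A$. Abbreviate $\cE(q,a):=\cE_q(A(q,a))$, and define
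\begin{equation}\label{lambda}
\bl_q(a):=\frac1q\cdot\frac{1_{\cE(q,a)}}{\PR(\cE(q,a))}\qquad(a\in\Z/q\Z).
\end{equation}
The denominator is positive by \eqref{lower} below.

One should think of $\bl_q(a)$ as the share of the prime $q$ that is allotted to the class $a$. On average the shares of each prime add up to $1$. If we know that $v\in\bV$, however, the event $\cE(q,v)$ becomes more likely by a factor of about $\log x/\log w_q$. This is enough to make the total share received by $v$ exceed $1$.

\section{Greedy sieving via a covering lemma}

Write $\PR_v$ and $\E_v$ for probability and expectation conditional on $v\in\bV$. The following theorem contains all that we need to know about the weights.

\begin{theorem}[Second reduction]\label{second}
We always have $0\le\bl_q(a)\le x^{-9/10}$. Moreover, there is a number $\Lambda\ge1+3\eps$ such that
\begin{align}
\E\Big(\sum_{a\bmod q}\bl_q(a)-1\Big)^2&\ll\eta\qquad(q\in\cQ),\label{varq}\\
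\E_v\Big(\sum_{q\in\cQ}\bl_q(v)-\Lambda\Big)^2&\ll\eta\qquad(v\in[1,y]).\label{varv}
\end{align}
\end{theorem}

The next lemma turns shares into actual residue classes. It is proved in the appendix.

\begin{lemma}[Covering lemma]\label{cover}
Let $V\subset[1,y]$ and $\Lambda\ge1+3\eps$, and for each $q\in\cQ$ let $\lambda_q:\Z/q\Z\to[0,x^{-9/10}]$ be any function. Then there are classes $a_q\bmod q$, for $q\in\cQ$, such that the number of elements of $V$ lying in none of them is
\begin{equation}\label{defect}
\ll\sum_{v\in V}\Big(\sum_{q\in\cQ}\lambda_q(v)-\Lambda\Big)^2+\sum_{q\in\cQ}H_q\Big(\sum_{a\bmod q}\lambda_q(a)-1\Big)^2+\frac y{(\log x)^2}.
\end{equation}
\end{lemma}

\begin{proof}[Deduction of Theorem \ref{main} from Theorem \ref{second} and Lemma \ref{cover}]
Take $V=\bV$ and $\lambda_q=\bl_q$. By Theorem \ref{second}, \eqref{mertens}, and \eqref{BT} with $d=1$, the expression \eqref{defect} has expectation
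\[
\ll\eta y\sigma(z)+\eta y\sum_{q\in\cQ}\frac1q+\frac y{(\log x)^2}\ll\frac x{\log x\,\log\log x}.
\]
Fix an outcome of the random stage for which \eqref{defect} is at most its expectation. Lemma \ref{cover} then gives \eqref{first}.
\end{proof}

\section{Concentration of the weights}

Both variances in Theorem \ref{second} will be bounded in terms of the non-negative quantity
\[
R_q(A,A'):=\prod_{w_q<p\le z}\Big(1+\frac{2\,|(A-I_p)\cap(A'-I_p)|}p\Big)-1.
\]

\begin{theorem}[Third reduction]\label{third}
Let $q\in\cQ$, and let $A$ be a set of at most $2H_q$ integers.
\begin{itemize}
\item[(i)] Let $\PR_*$ denote either $\PR$ or some $\PR_v$. If $A'$ is a set of at most $2H_q$ integers, and $q'\in\cQ$ satisfies $q'\ge q$, then
\[
\PR_*\big(\cE_q(A)\cap\cE_{q'}(A')\big)\le\big(1+R_q(A,A')\big)\,\PR_*(\cE_q(A))\,\PR_*(\cE_{q'}(A')).
\]
\item[(ii)] Let $g:\Z\to[0,\infty)$ have finite support and satisfy
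\begin{equation}\label{spread}
\sum_{t\equiv a\ (\mathrm{mod}\ d)}g(t)\ll\frac1{\phi(d)}+x^{-1/3}\qquad(d\ge1,\ a\in\Z).
\end{equation}
Let $\ell_1,\dots,\ell_J$, where $J\le2H_q$, be linear polynomials with integer coefficients whose leading coefficients are non-zero and at most $H_q$ in absolute value. If $A_t\subset\{\ell_1(t),\dots,\ell_J(t)\}$ for each $t$ in the support of $g$, then
\[
\sum_tg(t)R_q(A,A_t)\ll\eta.
\]
\end{itemize}
\end{theorem}

The sets in (i) may overlap or coincide, so diagonal terms will need no separate treatment.

\begin{proof}[Deduction of Theorem \ref{second} from Theorem \ref{third}]
A prime $p\in(w_q,z]$ hits $A(q,a)$ with probability at most $2BH_q/p\le1/2$. By Mertens' bound and \eqref{sizes},
\begin{equation}\label{lower}
\PR(\cE(q,a))\ge\exp\Big(-4BH_q\sum_{p\le z}\frac1p\Big)=x^{-o(1)}.
\end{equation}
Hence $\bl_q(a)\le x^{-1+o(1)}$, which proves the first assertion.

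We turn to \eqref{varq}. By \eqref{lambda}, the sum $\sum_a\bl_q(a)$ has mean exactly $1$. By Theorem \ref{third}(i) with $q'=q$, its variance is at most
\[
\frac1q\sum_{a=1}^q\ \frac1q\sum_{t=1}^qR_q\big(A(q,a),A(q,t)\big).
\]
The function $g(t)=q^{-1}1_{1\le t\le q}$ satisfies \eqref{spread}, since the sum there is at most $1/d+1/q$. On its support we have $A(q,t)\subset\{t+hq:0\le h\le H_q\}$. So Theorem \ref{third}(ii) bounds each inner average by $O(\eta)$, and \eqref{varq} follows.

Now fix $v\in[1,y]$. On the event $\cE(q,v)$, we have $v\in\bV$ if and only if no prime $p\le w_q$ hits $v$. Therefore $\PR_v(\cE(q,v))=\PR(\cE(q,v))\,\sigma(w_q)/\sigma(z)$, and
\begin{equation}\label{nu}
\bl_q(v)=\nu(q)\frac{1_{\cE(q,v)}}{\PR_v(\cE(q,v))},\qquad\text{where}\quad\nu(q):=\frac{\sigma(w_q)}{q\,\sigma(z)}\sim\frac{\log x}{q\log w_q}.
\end{equation}
The asymptotic is uniform in $q$, by \eqref{mertens} and \eqref{sizes}. Thus $\E_v\sum_q\bl_q(v)$ is exactly
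\[
\Lambda:=\sum_{q\in\cQ}\nu(q),
\]
which does not depend on $v$.

To evaluate $\Lambda$, let $f(t):=1/(t\log w_t)$. Uniformly for $z\le t\le x/2$ we have $-f'(t)\sim f(t)/t$, $N(t)\sim\rho t/\log x$ and $N(t)f(t)=o(1/\log x)$. Partial summation gives
\[
\Lambda=(\rho+o(1))\int_z^{x/2}\frac{dt}{t\log w_t}+o(1)=\Big(\frac\rho2+o(1)\Big)\log\frac{\log w_z}{\log w_{x/2}}+o(1).
\]
Here $w_z=(\log x)^{1+\delta}$ and $w_{x/2}=(\log x)^{3\delta+o(1)}$. So $\Lambda=1+4\eps+o(1)$ by \eqref{eps}, and in particular $\Lambda\ge1+3\eps$.

It remains to bound the variance in \eqref{varv}. Put $A_q:=A(q,v)\setminus\{v\}$. Under $\PR_v$ no prime hits $v$, so $\cE(q,v)$ coincides with $\cE_q(A_q)$. By \eqref{nu}, symmetry and Theorem \ref{third}(i), the variance is at most
\begin{equation}\label{double}
2\sum_{q\in\cQ}\nu(q)\sum_{\substack{t\in\cQ\\t\ge q}}\nu(t)R_q(A_q,A_t).
\end{equation}
In the inner sum, $A_t\subset\{v+ht:0<|h|\le H_q\}$. Let $g(t)=\nu(t)$ on the range of that sum and $g(t)=0$ elsewhere. By \eqref{nu} and \eqref{sizes},
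\[
\nu(t)\ll\frac{\log x}{t\log\log x}.
\]
For $d\le\sqrt x$, condition \eqref{spread} therefore follows from \eqref{BT}. For $d>\sqrt x$, the sum in \eqref{spread} has $O(\sqrt x)$ non-zero terms, each at most $x^{-1+o(1)}$, so the condition holds again. By Theorem \ref{third}(ii), the expression \eqref{double} is $\ll\Lambda\eta\ll\eta$.
\end{proof}

\section{Bounding correlations}

\begin{proof}[Proof of Theorem \ref{third}(i)]
Under $\PR_*$ the residues $\bb_p$ are independent. Each is uniform either on $\Z/p\Z$ or on the complement of $v-I_p$, and so on a set of at least $p-B$ classes. Thus all three probabilities are products over primes. A prime in $(w_{q'},w_q]$ plays no part in $\cE_q(A)$, and contributes the same factor to both sides.

For $p\in(w_q,z]$, let $\alpha$, $\alpha'$ and $\beta$ be the probabilities that $p$ hits $A$, that it hits $A'$, and that it hits both. With $r:=|(A-I_p)\cap(A'-I_p)|$ we have
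\[
\alpha,\alpha'\le\frac{2BH_q}{p-B}=o(1),\qquad\beta\le\frac r{p-B}.
\]
So the probability that $p$ hits neither set is
\[
1-\alpha-\alpha'+\beta\le(1-\alpha)(1-\alpha')+\beta\le(1-\alpha)(1-\alpha')\Big(1+\frac{2r}p\Big).
\]
Multiplying over $p$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(ii)]
For $p\in(w_q,z]$ define a function on $\Z/p\Z$ by
\[
r_p(t):=2\,\#\{(j,i):1\le j\le J,\ i\in I_p,\ \ell_j(t)-i\in A-I_p\}.
\]
Then $2|(A-I_p)\cap(A_t-I_p)|\le r_p(t)$. Since $p>H_q$, each $\ell_j$ permutes $\Z/p\Z$, and so
\[
\sum_{t\bmod p}r_p(t)=2J\,|I_p|\,|A-I_p|\le K:=8B^2H_q^2.
\]
Let $d$ run over the squarefree integers greater than $1$ whose prime factors all lie in $(w_q,z]$, and put $r_d:=\prod_{p\mid d}r_p$. Expanding the product in the definition of $R_q$ gives $R_q(A,A_t)\le\sum_dr_d(t)/d$. By the Chinese remainder theorem, $\sum_{t\bmod d}r_d(t)\le K^{\omega(d)}$, where $\omega(d)$ counts the prime factors of $d$. Splitting $t$ into classes modulo $d$ and using \eqref{spread}, we obtain
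\begin{align*}
\sum_tg(t)R_q(A,A_t)&\ll\sum_d\frac{K^{\omega(d)}}d\Big(\frac1{\phi(d)}+x^{-1/3}\Big)\\
&\le\exp\Big(\sum_{p>w_q}\frac K{p(p-1)}\Big)-1+x^{-1/3}\exp\Big(\sum_{p\le z}\frac Kp\Big).
\end{align*}
The first sum over $p$ is $\ll H_q^2/w_q=\eta$. The second is $\ll H_q^2\log\log x=o(\log x)$ by \eqref{sizes}. The total is therefore $\ll\eta+x^{-1/3+o(1)}\ll\eta$.
\end{proof}

\appendix

\section{Proof of the covering lemma}

Put $L:=(\log x)^2$, $k:=(\log x)^{1/2}$ and $V(q,a):=V\cap A(q,a)$, so that $|V(q,a)|\le2H_q\le k$. Since $z^2>y$,
\begin{equation}\label{linear}
\text{two distinct elements of $V$ are congruent modulo at most one $q\in\cQ$.}
\end{equation}

\subsection{The process}

We go through the primes $q\in\cQ$ in increasing order, selecting at most one class for each. Every $v\in V$ carries a \emph{mass}, initially $1$, and is called \emph{active} while its mass lies strictly between $0$ and $L$. Let $\bW_q(v)$ be the mass of $v$ just before step $q$, and write $\bW_q(T):=\prod_{v\in T}\bW_q(v)$ for $T\subset V$. At step $q$, put
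\[
\bM_q(a):=\lambda_q(a)\bW_q(V(q,a)),\qquad\bX_q:=\sum_{a\bmod q}\bM_q(a),\qquad\bp_q(a):=\frac{\bM_q(a)}{1+\eps}\,1_{\bX_q\le1+\eps}.
\]
Then $\sum_a\bp_q(a)\le1$. Given the earlier steps, select the class $a$ with probability $\bp_q(a)$, and select nothing with the remaining probability. Each active $v$ receives the new mass
\[
\begin{cases}0&\text{if the class of $v$ is selected,}\\ \bW_q(v)/(1-\bp_q(v))&\text{otherwise.}\end{cases}
\]
The mass of an inactive element never changes again, even if its class is selected.

If all masses are at most $2L$ before step $q$, then
\[
\bp_q(a)\le\tau:=x^{-9/10}(2L)^k=x^{-9/10+o(1)}\le\tfrac12,
\]
and so they are still at most $2L$ afterwards. By induction, the process is well defined, every mass is $0$ or lies in $[1,2L]$, and $\bp_q(a)\le\tau$ throughout.

An element of mass $0$ has been covered. The mass of each element is a martingale with mean $1$, so by Markov's inequality the expected number of elements whose final mass is at least $L$ is at most $y/L$. Every other element belongs to the set $\bV^*$ of elements that are still active at the end. It is therefore enough to bound $\E|\bV^*|$ by \eqref{defect}. We may then fix an outcome that leaves no more than the expected number of elements uncovered, and give arbitrary classes to the primes at which nothing was selected.

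\subsection{Disjoint sets are almost uncorrelated}

Let $T,T'\subset V$ be disjoint sets of at most $k$ elements each, possibly empty, and let $q,q'\in\cQ$. We claim that
\begin{equation}\label{product}
\E\,\bW_q(T)\bW_{q'}(T')=1+O(x^{-3/4}).
\end{equation}
The product is built up from $1$ by multiplying, at each step $s\in\cQ$, by the factors by which the masses in a set $\bU$ change. Here $\bU$ contains the active elements of $T$ if $s<q$, and the active elements of $T'$ if $s<q'$; it is determined by the earlier steps. Given those steps, the multiplier has mean
\[
\Big(1-\sum_{a\in\bU\bmod s}\bp_s(a)\Big)\Big/\prod_{v\in\bU}\big(1-\bp_s(v)\big),
\]
where each class that meets $\bU$ is counted once in the sum. This mean is always $1+O(k\tau)$. The denominator is $1-\sum_{v\in\bU}\bp_s(v)+O(k^2\tau^2)$, so the mean is $1+O(k^2\tau^2)$ whenever the elements of $T\cup T'$ are distinct modulo $s$. By \eqref{linear}, that is the case for all $s$ outside a non-random set of $O(k^2)$ primes. Since the partial products are non-negative, taking expectations one step at a time gives
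\[
\E\,\bW_q(T)\bW_{q'}(T')=1+O(xk^2\tau^2+k^3\tau)=1+O(x^{-4/5+o(1)}),
\]
which proves \eqref{product}. Applying \eqref{product} also with $T$ or $T'$ empty, we deduce that
\begin{equation}\label{cov}
\E\,\big(\bW_q(T)-1\big)\big(\bW_{q'}(T')-1\big)\ll x^{-3/4}.
\end{equation}

Now consider the two sums
\[
\bX_q=\sum_{a\bmod q}\lambda_q(a)\bW_q(V(q,a)),\qquad\bY_v:=\sum_{q\in\cQ}\lambda_q(v)\bW_q\big(V(q,v)\setminus\{v\}\big).
\]
Each has at most $x$ terms, with coefficients at most $x^{-9/10}$. In each, the sets that occur are pairwise disjoint; for $\bY_v$ this is \eqref{linear}. Expand the squares below, using \eqref{cov} off the diagonal and $0\le\bW_q(T)\le(2L)^k$ on it. Since $x^{-9/5}\big(x^2\cdot x^{-3/4}+x(2L)^{2k}\big)\ll x^{-1/2}$, we get
\begin{equation}\label{stable}
\E\Big(\bX_q-\sum_{a\bmod q}\lambda_q(a)\Big)^2\ll x^{-1/2},\qquad\E\Big(\bY_v-\sum_{q\in\cQ}\lambda_q(v)\Big)^2\ll x^{-1/2}.
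\end{equation}

\subsection{Few elements stay active}

Let $v\in\bV^*$, so that $v$ is active at every step. The reciprocal of its mass starts at $1$, stays positive, and decreases at step $q$ by exactly $\bp_q(v)/\bW_q(v)$. Hence
\[
\sum_{q\in\cQ}\frac{\bp_q(v)}{\bW_q(v)}<1.
\]
Since $\bW_q(v)\ge1$, it follows that
\[
\bY_v=\sum_{q\in\cQ}\frac{\bM_q(v)}{\bW_q(v)}\le1+\eps+\bZ_v,\qquad\text{where}\quad\bZ_v:=\sum_{q\in\cQ}\bM_q(v)1_{\bX_q>1+\eps}.
\]
As $\Lambda\ge1+3\eps$, either $\bY_v\le\Lambda-\eps$ or $\bZ_v\ge\eps$. Therefore
\[
|\bV^*|\le\eps^{-2}\sum_{v\in V}(\bY_v-\Lambda)^2+\eps^{-1}\sum_{v\in V}\bZ_v.
\]
A class modulo $q$ contains at most $2H_q$ elements of $V$, and $X\ll(X-1)^2$ for $X>1+\eps$. So
\[
\sum_{v\in V}\bZ_v\le\sum_{q\in\cQ}2H_q\bX_q1_{\bX_q>1+\eps}\ll\sum_{q\in\cQ}H_q(\bX_q-1)^2.
\]
Take expectations, and use \eqref{stable} together with $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$. This bounds $\E|\bV^*|$ by a constant times the first two sums in \eqref{defect}, plus
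\[
O\Big(x^{-1/2}\Big(|V|+\sum_{q\in\cQ}H_q\Big)\Big)=O(x^{1/2+o(1)})=O(y/L).
\]
This proves Lemma \ref{cover}, and with it Theorem \ref{main}. \qed

\end{document}
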